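# A computer-free proof of the 0.7005 bound for mean-only prophet secretary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li recently stated that a two-stage running-maximum algorithm, which knows only the expected maximum, is 0.7005-competitive for prophet secretary. The argument uses an interval-arithmetic certificate with over 36,000 cells. Its reduction to deterministic instances also applies Harris's inequality in the wrong direction. We prove the theorem for the same algorithm and constant, with a different reduction and no computer certificate. The numerical work consists of a few one-variable estimates and the minima of 22 cubics.

## 1. The theorem

Independent nonnegative values $X_1,\dots,X_n$, normalized so that $\mathbb E\max_iX_i=1$, arrive at independent uniform times $T_i\in[0,1]$. Items are ranked by value, with independent uniform tie-breakers. Let $\theta$ interpolate the following points linearly.

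| $t$ | 0 | .2 | .4 | .6 | .84 | .92 | 1 |
|---|---|---|---|---|---|---|---|
| $\theta(t)$ | .74 | .595 | .46 | .345 | .32 | .145 | 0 |

Put $b=.84$ and $\gamma=.7005$. An arrival is *eligible* if $X_i>\theta(T_i)$. Before time $b$, the algorithm accepts an eligible arrival if it is the best so far. From time $b$ on, it accepts any eligible arrival. It stops at its first acceptance.

**Theorem** (stated in [1]). For every $n$ and all such distributions, $\mathbb E[\mathrm{ALG}]>0.7005$.

**Previous results.** With known distributions, the ratios $0.669$ [2] and $0.688$ [3] have been proved, and no algorithm beats $0.7235$ [4]. Feng, Jin, Wu and Xiang [5] obtained $0.6902$ using only the mean. Li's argument [1], the only previous one I know for $0.7005$, uses 16,078 certified boxes and 20,100 further cells.

**The gap in [1].** Cap all values at $.74$. For the capped instance, let $V$ be the reward, $x$ the largest value, and $\tau$ the stopping time, with $\tau=1$ if nothing is accepted. Li correctly shows that
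$$\mathbb E[\mathrm{ALG}]\ge \mathbb EV+\mathbb E[1-x]\;\mathbb E\tau. \tag{1}$$
The "Deterministic Master Reduction" of [1] then replaces the product by $\mathbb E[(1-x)\tau]$. But $1-x$ and $\mathbb E[\tau\mid\text{values}]$ both decrease with the values, so Harris's inequality gives the opposite comparison.

The resulting bound is in fact false. Let $X_1$ be $.595$ or $.32$ with equal probability. Let $X_2$ be nonzero with probability $\varepsilon\to0$, and large enough to make $\mathbb E\max_i X_i=1$. Then
$$\mathbb E[\mathrm{ALG}]\to .2636+.5425\cdot.8336=.7158\ldots,\qquad \mathbb E[V+(1-x)\tau]\to.7369\ldots$$

**What is new.** We handle the product in (1) by differentiating along the distribution of the maximum (§2). An exact peeling identity and a telescoping sum then eliminate all but the three best items (§§3–4), which replaces the box search. The algorithm, inequality (1), the monotonicity statement in Lemma 1, and the idea of conditioning on the first eligible late arrival come from [1], which builds on [5]. Everything used is proved here.

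## 2. Reduction to deterministic values

A capped value $\theta(u)$ has *eligibility time* $u$.

**Lemma 1.** For deterministic capped values, deleting an item cannot decrease $\Pr(\tau>t)$. If all eligibility times are at least $v$, then $\Pr(\tau>t)\ge\min(1,v/t)$ for $t\le b$.

*Proof.* Let $t'=\min(t,b)$. Condition on the set $I$ of items arriving before $t'$ and on all other arrival times. Nothing is accepted before $t'$ exactly when the best item of $I$ arrives before its eligibility time $u_I$: earlier items are then ineligible and later ones are blocked. This has probability $\min(1,u_I/t')$, where $u_\emptyset=1$. The only other requirement is that there be no eligible arrival in $[b,t]$. Deleting an item helps with both. ∎

*Proof of (1).* The capped and uncapped runs accept the same item, since both accept the first value of at least $.74$ that they reach. An item with $X_i>.74$ is accepted exactly when $T_i<\tau^{-i}$, the stopping time without it. Thus
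$$\mathbb E[\mathrm{ALG}]=\mathbb EV+\sum_i\mathbb E(X_i-.74)_+\,\mathbb E\tau^{-i}.$$
Now use Lemma 1 and $\sum_i(X_i-.74)_+\ge\max_iX_i-x$. ∎

From now on all values are capped. Let $\tau^-$ be the stopping time with the best item deleted. Among the items of rank $j$ or worse, let $1-r_j$ be the time of the first eligible arrival in $[b,1]$, and let $y_j$ be its value. Set $r_j=y_j=0$ if there is none. Define
$$W(z)=\gamma+\tfrac23(\tfrac12-z)_+^2,\qquad \omega(z)=1.5\,(.55-z)_+,$$
and let $\omega'$ denote the right derivative.

**Proposition 2.** For every deterministic instance with best value $x$, and every $z\in[0,x]$, the quantity $F(z):=\mathbb E[V+(1-z)\tau-(x-z)\tau^-]$ satisfies
$$F(z)>W(z)+W'(z)(x-z)+\omega(z)\,\mathbb Er_2+\omega'(z)(x-z)\,\mathbb Er_3 .$$

*Proof of the Theorem from Proposition 2.* Call the pair (value, tie-breaker) a *key*. Keys have no atoms, so the quantile $H$ of the largest key is uniform on $(0,1)$. For bounded $\xi$, put
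$$\bar\xi(t)=\mathbb E[\xi\mid H<t],\qquad \hat\xi(t)=\mathbb E[\xi\mid H=t].$$
Then $\bar\xi$ is locally Lipschitz, and $t\bar\xi'=\hat\xi-\bar\xi$ almost everywhere. Write $z=\bar x(t)$ and
$$S(t)=\bar V+(1-z)\bar\tau-W(z)-\omega(z)\bar r_2 .$$
The chain rule gives, almost everywhere,
$$(tS)'=\hat V+(1-z)\hat\tau-(\hat x-z)\bar\tau-W(z)-W'(z)(\hat x-z)-\omega(z)\hat r_2-\omega'(z)(\hat x-z)\bar r_2 .$$

The condition $H=t$ fixes the largest key $\kappa$, so $x=\hat x\ge z$. Given also the identity $i$ of the best item, the other items are independent and conditioned to lie below $\kappa$. Given $H<t$, *all* items are independent and conditioned to lie below $\kappa$. So the first instance without its best item has the same law as the second instance without item $i$.

Lemma 1 now gives $\bar\tau\le\widehat{\tau^-}$. Also $\bar r_2\ge\hat r_3$, because adding an item only enlarges the set of non-best items. As $\omega'\le0$, Proposition 2 yields $(tS)'>0$. Since $S$ is bounded, $S(1)>0$. By (1), $\mathbb E[\mathrm{ALG}]\ge S(1)+\gamma>\gamma$. ∎

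## 3. Peeling off items

Fix a deterministic instance and its tie-breakers, and number the items from best to worst. Item $j$ has value $x_j$ and eligibility time $u_j=1-q_j$. Abbreviate
$$u=u_1,\quad v=u_2,\quad w=u_3,\quad p=q_1,\quad q=q_2,\quad \rho=\mathbb Er_3,\quad \delta=\mathbb E(r_2-r_3).$$
Then $0\le\delta\le.16^2/2=.0128$.

Put $\lambda=.675$ and $\mu=1.8125$. For $j\ge2$ with $u_j<.2$, lower the reward $x_j$ to $.73-\lambda u_j$, leaving all decisions unchanged. This only decreases $F$. The table for $\theta$ then gives
$$y_j\ge\mu r_j\quad(j\ge2),\qquad x_i\ge.73-\lambda u_i,\quad x_j-x_i\le\lambda(q_j-q_i)\quad(2\le j\le i,\ u_i<b). \tag{2}$$

Let $1-R_j$ and $Y_j$ be the stopping time and reward of the run on items $j,\dots,n$ alone. Then
$$(R_j,Y_j)=\begin{cases}(r_{j+1},y_{j+1})&\text{if }T_j<u_j,\\ (1-T_j,\,x_j)&\text{if }u_j<T_j<1-R_{j+1},\\ (R_{j+1},Y_{j+1})&\text{if }T_j>1-R_{j+1}.\end{cases}$$
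For $i\ge2$ define
$$z_i=\frac{z+x_2+\dots+x_{i-1}}{i-1},\qquad f_i(r,y)=r^{i-1}\Big(z_i-y+\frac{(1-z)r}{i}\Big),\qquad a_i=\int_0^{q_i}f_i(t,x_i)\,dt .$$
These satisfy $Rf_i(R,Y)-\int_0^Rf_i(t,x_i)\,dt=f_{i+1}(R,Y)$. Integrating the three cases over $T_1$, and over $T_i$, gives respectively
$$F(z)=1-ux-(1-z)p^2/2+u\,\mathbb E[y_2-(1-z)r_2]-\mathbb Ef_2(R_2,Y_2), \tag{3}$$
$$\mathbb Ef_i(R_i,Y_i)=a_i+u_i\,\mathbb Ef_i(r_{i+1},y_{i+1})+\mathbb Ef_{i+1}(R_{i+1},Y_{i+1}). \tag{4}$$

The function $F$ is affine. By (3) and Lemma 1, its slope is
$$\Delta=\mathbb E[\tau^--\tau]=p^2/2+u\,\mathbb Er_2-\mathbb E[R_2-R_2^2/2]\ge0 .$$
Proposition 2 therefore follows from two inequalities at $z=\frac12$:
$$F(\tfrac12)-\gamma+1.5(x-.55)\rho-.075\,\delta>\tfrac38\big(\Delta+1.5\delta-\tfrac43(x-\tfrac12)\big)_+^2, \tag{A}$$
$$F(\tfrac12)-\gamma+.05\Delta>0\qquad\text{whenever }x\ge.55. \tag{B}$$
Indeed, for $z=\frac12-\zeta\le\frac12$, the difference of the two sides in Proposition 2 is the left side of (A) plus
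$$\tfrac23\zeta^2-\zeta\big(\Delta+1.5\delta-\tfrac43(x-\tfrac12)\big),$$
and we complete the square. For $\frac12<z<.55$ the difference is at least the left side of (A). For $z\ge.55$ it is at least the left side of (B).

When $v<b$ we also have, with $A(q)=q^2/2-q^3/6$,
$$\tfrac12\big[(b-u)^2-(b-v)^2\big]\le\Delta\le p^2/2+u\delta-A(q). \tag{5}$$
For the lower bound, let $u<t<b$. Then $\Pr(\tau>t)=u+(1-t)\Pr(\tau^->t)$, so Lemma 1 gives
$$\Pr(\tau^->t)-\Pr(\tau>t)\ge\min(t,v)-u.$$
The left side is nonnegative for all other $t$. Now integrate.

For the upper bound, differentiate (4) with $i=2$ in $z$:
$$\mathbb E[R_2-R_2^2/2]=A(q)+v\,\mathbb E[r_3-r_3^2/2]+\mathbb E[R_3^2/2-R_3^3/3]\ge A(q)+u\rho .$$
The last step uses $R_3\ge r_3$, $r_3\le.16$ and $u\le v\le b$.

**From now on $z=\frac12$.** Let $k$ be the number of items with $u_j<b$.

## 4. One-variable estimates

### The best item

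Define
$$s(u)=1-\gamma-u\theta(u)-p^2/4,\qquad D(u)=p^2/2-\tfrac43(\theta(u)-\tfrac12),$$
and put $m=s-\frac38D^2$ and $D_1=D+.0128(1.5+u)$.

**Lemma 3.**

(a) We have $m\ge.0064+.05(.2-u)$ on $[0,.2]$, $m\ge.002$ on $[.2,.4]$, $m\ge.005$ on $[.4,.6]$, and $m>\frac23(u-b)_+$ on $[.6,1]$.

(b) For $u\le b$ and $g\in[.036,.111]$,
$$s+ug-\tfrac38(D_1^2-.2151^2)_+\ge.0194+.192g.$$

(c) For $u\le.4$, the quantity $s+.025(b-u)^2+ug$ is at least $.0359+.136g$ if $g\in[.082,.21]$, and at least $.0312+.158g$ if $g\in[.044,.21]$.

*Proof.* (a) On each linear piece of $\theta$, the function $D$ is convex and $0<D\le\frac23$. Its values at $0,.2,.4,.6,b$ are at most $.18,.1934,.2334,.2867,.2528$. Let $\alpha$ be the distance of $u$ from the left end of its piece.

- On $[0,.2]$, $s=.0495-.24u+.475u^2\ge.0205+.05(.2-u)$.
- On $[.2,.4]$, $s=.0205-.06\alpha+.425\alpha^2$ and $D=\frac{29}{150}+.1\alpha+.5\alpha^2$. So $m\ge.0064-.0745\alpha+.337\alpha^2$.
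- On $[.4,.6]$, $s\ge.0255+.07\alpha$ and $\frac38D^2\le.0205+.052\alpha$.
- On $[.6,b]$, $m$ is concave and $m(b)>.0003$.
- On $[b,1]$, replacing $\theta(u)$ by its upper bound $2p$ lowers $m$ and preserves $m(b)$. The resulting polynomial has slope at least $\frac23$.

(b) By linearity, it suffices to check the two extreme values of $g$. On $[0,.2]$, $[.2,.4]$ and $[.4,b]$, the left side is respectively at least
$$.0495-\frac{(.24-g)^2}{1.9},\qquad .0205+.2g+(g-.0782)\alpha+.327\alpha^2,\qquad m+.0105+ug .$$
Each exceeds $.02633$ at $g=.036$ and $.04074$ at $g=.111$.

(c) Completing the square on the two pieces gives the lower bound
$$.06714-\max\{(.282-g)^2/2,\ (.272-g)^2/1.8\}.$$
At $g=.044,.082,.21$ this is at least $.03826,.04708,.06454$, and linearity in $g$ finishes the proof. ∎

### The other items

Put $n_i=(i-1)i(i+1)$ and
$$J(q)=\sum_{i\ge3}\frac{q^{i+1}}{n_i}=-\tfrac12(1-q)^2\ln(1-q)-\tfrac q2+\tfrac{3q^2}4-\tfrac{q^3}6 .$$
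Let $N_1,\dots,N_4$ interpolate the following table linearly and be constant on $[0,.2]$.

| argument | .2 | .4 | .6 | .84 |
|---|---|---|---|---|
| $N_1$ | .0309 | .0309 | .0258 | .0182 |
| $N_2$ | .0336 | .0336 | .0266 | .0182 |
| $N_3$ | .0428 | .0358 | .0223 | .0027 |
| $N_4$ | .0068 | .0068 | .0042 | .0021 |

**Lemma 4.** If $k\ge3$, then $\sum_{i=3}^ka_i\le\lambda J(q)+N_4(w)$.

*Proof.* By (2) and the inequality $(i+1)(q_j-q_i)q_i^i\le q_j^{i+1}-q_i^{i+1}$,
$$n_ia_i\le .445(i+1)q_i^i-(.85i-.175)q_i^{i+1}+\lambda\sum_{2\le j<i}q_j^{i+1}.$$
Divide by $n_i$, sum, and collect the terms of each item. Item 2 receives at most $\lambda J(q)$. For the others use
$$\sum_{l>i}\frac{t^{l+1}}{n_l}\le U_i:=\frac{t^{i+2}}{i(i+1)(2+i(1-t))},$$
which follows from $U_i-U_{i+1}\ge t^{i+2}/n_{i+1}$. So item $i\ge3$ receives at most $h_i(q_i)/n_i$, where
$$h_i(t)=t^iB_i(t),\qquad B_i(t)=.445(i+1)-(.85i-.175)t+\frac{\lambda(i-1)t^2}{2+i(1-t)} .$$

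The Taylor coefficients of $B_i$ have signs $+,-,+,+,\dots$, so $h_i'/t^{i-1}$ is convex. Hence $h_i$ attains its maximum on $[0,1]$ at its first positive critical point or at $1$.

| $i$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| critical point (approx.) | .699 | .665 | .639 | .620 |
| value there (rounded up) | .1186 | .0682 | .0380 | .0208 |
| $h_i(1)$ | .08 | .0125 | $<0$ | $<0$ |

For $i\ge6$ we have
$$B_{i+1}-B_i\le d(t):=.445-.85t+\frac{\lambda t^2}{8-6t}.$$
The convex function $d$ is negative on $[.6,1]$. On $[0,.6]$ we have $td<.08<(1-t)B_6$, so $t^j(B_6+jd)\le B_6$ by Bernoulli's inequality. In both ranges $h_i\le\max(h_6,0)$. Since $\sum_{i\ge6}1/n_i=1/60$, the items $i\ge4$ receive in total at most
$$.0682/60+.038/120+.0208/60=.0018.$$

Finally, $h_3$ is convex on $[0,.4]$, with $h_3(.16)<.0058$ and $h_3(.4)<.0568$. Also $h_3'<.3$ on $[.4,.6]$. Together with $h_3<.12$, this gives $h_3(1-w)/24+.0018\le N_4(w)$. ∎

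View $a_2=(\frac12-x_2)q^2/2+q^3/12$ as a function of $q=1-v$. Put
$$\psi=a_2+\lambda J,\qquad \pi=\tfrac38(.2151-A)_+^2 .$$

**Lemma 5.** For $v\le b$,
$$a_2+\pi\le N_1(v),\qquad \psi+\pi\le N_2(v),\qquad \psi+.025(b-v)^2\le N_3(v).$$

*Proof.* We use the following values, rounded up.

| $q$ | .16 | .4 | .6 | .8 | 1 |
|---|---|---|---|---|---|
| $\psi$ | .00267 | .01860 | .03013 | .03040 | .02459 |
| $\pi$ | .01546 | .00797 | .00190 | 0 | 0 |

Note that $\pi$ is decreasing, and convex on $[.4,1]$. Also $\psi''$ is convex on each of the intervals below.

- On $[.16,.4]$, $a_2''\ge.2$ and $\pi''\ge-.17$. So all three left sides are convex and the endpoints suffice. Here $a_2(.4)<.01774$.
- On $[.4,.6]$, $a_2$ and $\psi$ are concave. For the three claims respectively, use the tangent bounds $a_2\le.01774+.056(q-.4)$, $\psi\le.0186+.0652(q-.4)$ and $\psi\le.03013+.0466(q-.6)$. The endpoints then suffice.
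- On $[.6,.8]$, put $t=q-.6$. Here $\psi''\le-.228$, so $\psi\le.03013+.0287t-.114t^2$. Also $\pi\le.0019(1-5t)$. The last two claims reduce to quadratic inequalities.
- On $[.8,1]$, the last two left sides are first concave and then convex. Using their tangents at $.8$ and their values at $1$, they are at most $.0304$ and $.0423$.

The first claim holds on $[.6,1]$ because $a_2$ decreases there. ∎

## 5. Proof of (A) and (B)

### The case $k\le1$

Here $(R_2,Y_2)=(r_2,y_2)$. Write $r=r_2$. Given $r_3$, item 2 is the first eligible arrival among items $2,\dots,n$ exactly when $1-T_2\in(r_3,q)$, and its value is at least $\mu q$. Hence $\delta=\mathbb E(q-r_3)^2/2$ and $\mathbb Ey_2\ge\mu(\mathbb Er+\delta)$. (If $n=1$, take $q=0$.) By (3),
$$F(\tfrac12)-\gamma\ge s+\mathbb E[(1.3125u-.5)r+1.5625r^2]+\mu u\delta .$$
If $x\ge.55$, then $u<.3$ and the right side is at least
$$s-(.5-1.3125u)^2/6.25\ge.0095-.03u>0.$$
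This proves (B).

The bracket on the right of (A) equals $D-\nu$, where $\nu=\mathbb E[pr-r^2/2]-1.5\delta$ satisfies $|\nu|\le1.5\,\mathbb Er$. Expanding the square and using $D\le\frac23$, the difference of the two sides of (A) is at least
$$m+\mathbb E[\sigma r+.46r^2]+\delta(\mu u-.5625p^2),$$
where, using $x\ge.74p$,
$$\sigma=.8125u-.825+(.5+u)x+.375p^3\ \ge\ -.08+.0575u+.385u^2-.375u^3 .$$

The term with $\delta$ is at least $-.036(.2-u)_+$. We have $\sigma\ge-.08$ everywhere, $\sigma\ge-.057$ on $[.2,.6]$, and $\sigma\ge0$ on $[.6,.9]$. The expectation is accordingly at least $-.0035$, $-.0018$ and $0$. Lemma 3(a) now proves (A).

### The case $k\ge2$

Iterating (4) in (3), and noting that $(R_{k+1},Y_{k+1})=(r_{k+1},y_{k+1})$, gives
$$F(\tfrac12)-\gamma=s+u\,\mathbb E[y_2-r_2/2]-\sum_{i=2}^ka_i-\Big\{\sum_{i=2}^ku_i\mathbb Ef_i(r_{i+1},y_{i+1})+\mathbb Ef_{k+1}(r_{k+1},y_{k+1})\Big\}. \tag{6}$$

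Let $Z(v)$ interpolate the values $.73,.595,.48$ at $v=0,.2,.4$, and equal $.48$ afterwards. For $i\ge3$,
$$z_i\le\max(x_2,\tfrac14+\tfrac12x_2)\le Z(v).$$
The function $\chi(r)=r^2(Z(v)-\mu r+r/6)$ is increasing on $[0,.16]$. By (2), $f_i(r_j,y_j)\le.16^{\,i-3}\chi(r_j)$ for $i\ge3$.

**Conditioning.** Condition on $r=r_3$ if $k=2$, and on $r=r_4$ if $k\ge3$. Put $e=.16-r$. The conditional mean of $r_2-r_3$ is at most $e^2/2$. Write $\rho(r)$ for the conditional mean of $r_3$. Conditionally, $\mathbb E[y_2-r_2/2]$ is at least $\Gamma$ and the braces in (6) are at most $L$, where these are defined as follows.

For $k=2$:
$$\rho(r)=r,\qquad \Gamma=1.3125\,r(b+r)+\int_r^{.16}(x_2-t/2)\,dt,\qquad L=vf_2(r,\mu r)+\chi(r).$$

For $k\ge3$:
$$\rho(r)=r+e^2/2,\qquad \Gamma=1.3125\,r(b+r)^2+\int_r^{.16}(x_2+x_3-t)(b+t)\,dt,$$
$$L=v\Big[(b+r)f_2(r,\mu r)+\int_r^{.16}f_2(t,x_3)\,dt\Big]+(w+.2)\chi(r).$$

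Here $f_2(t,y)=t(\frac12-y+\frac t4)$, and $b+t$ is the probability that an item misses $[b,1-t]$. The constant $.2$ bounds $\sum_{i\ge4}.16^{\,i-3}$.

In $\Gamma$ and $L$, raise $w$ to $.4$ if it is smaller. Then raise $v$, if it is smaller, to $.4$ when proving (A) and to $.2$ when proving (B). The values $x_2,x_3$ change accordingly. These changes lower $\Gamma$. They raise $L$, because the factor multiplying $v$ is at least $r^2$, while $|Z'|\le\lambda$. The functions $N_j$ used below are constant on the affected ranges.

**Eliminating $u$.** Both $\Gamma$ and $g=\Gamma-1.0125\rho(r)$ are convex in $r$ and increasing in $x_2,x_3\ge.32$. This gives the ranges needed for Lemma 3:

- For (A), $g\in[.036,.111]$.
- For (B), $\Gamma\in[.044,.21]$ if $k=2$, and $\Gamma\in[.082,.21]$ if $k\ge3$.

By (5), the right side of (A) is at most
$$\tfrac38(D_1-A(q))_+^2\le\pi(q)+\tfrac38(D_1^2-.2151^2)_+.$$
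Also $1.5(x-.55)\ge.27-1.0125u$. Apply Lemma 3(b) for (A). For (B), apply Lemma 3(c) and the lower bound in (5). Define
$$P_A=.0194+.192\Gamma+.075\big(\rho(r)-e^2/2\big)-L,$$
$$P_B=\begin{cases}.0312+.158\Gamma-L,&k=2,\\ .0359+.136\Gamma-L,&k\ge3.\end{cases}$$
By (6) and Lemmas 4 and 5, it remains to show, for all $r\in[0,.16]$, that
$$\begin{aligned}&P_A>N_1(v),&&P_B>N_3(v)&&(k=2),\\ &P_A>N_2(v)+N_4(w),&&P_B>N_3(v)+N_4(w)&&(k\ge3).\end{aligned} \tag{7}$$

**Checking (7).** Fix $r$. Between consecutive knots of $\theta$, the difference of the two sides is affine in $v$ and in $w$ separately. It is also concave along the diagonal $v=w$, where its only nonlinear term is a nonnegative multiple of $v\,\theta(v)$. So it suffices to check pairs of knots $v\le w$.

At each such pair, $P_A$ and $P_B$ are explicit cubics in $r$, and the quadratic formula locates their minima. The minima strictly exceed the following entries.

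| | $v$ | $w=.4$ | $w=.6$ | $w=.84$ | $k=2$ |
|---|---|---|---|---|---|
| $P_A$ | .4 | .0409 | .0378 | .0370 | .0313 |
| $P_A$ | .6 | | .0311 | .0302 | .0263 |
| $P_A$ | .84 | | | .0228 | .0201 |
| $P_B$ | .2 | .0497 | .0478 | .0463 | .0442 |
| $P_B$ | .4 | .0427 | .0409 | .0398 | .0372 |
| $P_B$ | .6 | | .0330 | .0318 | .0295 |
| $P_B$ | .84 | | | .0227 | .0209 |

The two tightest cases are:

- At $(v,w)=(.4,.6)$, $P_A\ge.03889-.04502r+.3987r^2+2.29r^3$. The minimum is $.03787\ldots$, at $r\approx.042$.
- At $(v,w)=(.4,.4)$, $P_B\ge.05232-.14716r+.3394r^2+1.869r^3$. The minimum is $.04272\ldots$, at $r\approx.112$.

Every entry is at least the corresponding right side of (7). This proves (A) and (B), hence Proposition 2 and the Theorem. ∎
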